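\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{Two-Sided Product Expansion of Random Binary Codes via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Product expansion is the property of local codes behind the constructions of quantum LDPC codes and quantum locally testable codes on cubical complexes. Two uniformly random linear codes have it over every finite field. For $D\ge3$ random codes of length $n$, the proofs of Kalachev and Panteleev (FOCS, 2025) and of Chattopadhyay, Ringach, and Spooner (2026) need a field with roughly $2^{n^D}$ elements.

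We show that any fixed number of uniformly random linear codes, with rates bounded away from zero and one, have constant two-sided product expansion over \emph{every} finite field, including $\F_2$. The price is a condition on the lengths. Up to a constant factor, each length must be at least the product of the earlier ones, as in $(n,n,n^2,n^4)$. More generally, every product expanding collection remains product expanding when a long enough random code is appended to it.

The main tool is an entropy inequality: a sparse random error whose syndrome is confined to a subspace can use only a small fraction of the entropy of that subspace. We prove it by a resampling step that makes the error sparser and loses little entropy.

For equal lengths, we show that random codes over any field behave correctly on each fixed support, and we lower the field size needed for all supports to $2^{O(n^{D-1})}$, in every characteristic. None of the proofs uses locally testable codes. Finally, we show that the length condition cannot be dropped from the theorem on appending a random code. The case of equal lengths over a fixed field remains open.
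\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A \emph{linear code} is a subspace of $\F_q^n$. Its \emph{rate} is its dimension divided by $n$, and its \emph{relative distance} is the least fraction of nonzero entries in a nonzero codeword. Good locally testable codes (LTCs) \cite{DELLM22,PK22}, good quantum LDPC codes \cite{PK22,DHLV23}, and almost-good and good quantum LTCs \cite{DLV24,GJ26,CHLT26} have all been obtained by placing short \emph{local} codes on an expanding cubical complex. The analysis asks one thing of the local codes, called product expansion. In the quantum setting it asks the same of their duals. Quantum LDPC codes use two local codes, and quantum LTCs use four.

\paragraph{Product expansion}
Let $\cC_i\subseteq\F_q^{n_i}$ for $i\in[D]$, and consider arrays indexed by the grid $[n_1]\times\dots\times[n_D]$. Let $\cC^{(i)}$ consist of the arrays that restrict to a word of $\cC_i$ on every line in direction $i$. The \emph{check-product code} is
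\[
\cC_1\boxplus\dots\boxplus\cC_D=\cC^{(1)}+\dots+\cC^{(D)}=(\cC_1^\perp\otimes\dots\otimes\cC_D^\perp)^\perp .
\]
Write $\|a\|$ for the fraction of nonzero entries of an array $a$, and $\|a\|_i$ for the fraction of lines in direction $i$ on which $a$ is nonzero.

\begin{definition}[Product expansion \cite{KP22}]
The collection $(\cC_1,\dots,\cC_D)$ is \emph{$\nu$-product expanding} if each $c\in\cC_1\boxplus\dots\boxplus\cC_D$ can be written as $a_1+\dots+a_D$ with $a_i\in\cC^{(i)}$ and $\nu\sum_i\|a_i\|_i\le\|c\|$. The expansion is \emph{two-sided} if $(\cC_1^\perp,\dots,\cC_D^\perp)$ is $\nu$-product expanding as well.
\end{definition}

For $D=1$ this says that the relative distance is at least $\nu$. So the question of whether random codes are product expanding asks for a higher-dimensional Gilbert--Varshamov theorem. For $D=2$ it was answered over every finite field by Kalachev and Panteleev \cite{KP22}, and independently over $\F_2$ in \cite{DHLV23}. For larger $D$, the known answers need very large fields.

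\begin{theorem}[\cite{KP25,CRS26}]\label{thm:prior}
Fix $D$ and rates in $(0,1)$. With high probability, $D$ independent uniformly random codes of length $n$ and these rates have constant two-sided product expansion over $\F_{2^t}$ with $t=(n+1)^D$ \cite{KP25}, and over $\F_p$ for some prime $p=O(2^{n^D}n^D\log n)$ \cite{CRS26}.
\end{theorem}

The first proof relies on the explicit good LTCs of \cite{DELLM22}. Chattopadhyay, Ringach, and Spooner \cite{CRS26} replaced these by an analysis of random sign matrices over the reals. Their first open question is whether the resulting large characteristic can be avoided.

\subsection{Motivation}

We would like to know whether product expansion in three or more dimensions is a property of typical codes, or only of codes over a field so large that they are effectively generic.

\paragraph{The technique of \cite{KP25} and \cite{CRS26}}
Both works reduce product expansion to one rank condition for each of about $2^{n^D}$ subsets $M$ of the grid. They exhibit a \emph{witness}, meaning some collection of codes that satisfies the condition for $M$. The Schwartz--Zippel lemma then bounds the probability that random codes violate it by $\mathrm{poly}(n)/q$, and a union bound over $M$ finishes the proof.

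\paragraph{Towards small fields}
Over $\F_2$ the Schwartz--Zippel bound is vacuous. A better bound for each $M$ would not save the union bound. Even when $M$ is a single point, its condition fails with probability $2^{-O(n)}$, because a code may contain a word of weight one. The proof for $D=2$ in \cite{KP22} gets around this by using the equality of the row rank and column rank of a matrix, which has no counterpart for tensors. So a small-field proof needs a new way to treat many supports at once.

\subsection{Our results}

Throughout, a random code of dimension $k$ is uniformly distributed among the $k$-dimensional subspaces, and all lengths are at least $2$.

\begin{theorem}[Main theorem]\label{thm:main}
For all $D\ge1$, $0<\rho<1/2$ and $A\ge1$ there is $\nu>0$ with the following property. Let $q$ be any prime power, and let the lengths and dimensions satisfy
\[
n_1n_2\cdots n_{j-1}\le A\,n_j\qquad\text{and}\qquad\rho n_j\le k_j\le(1-\rho)n_j\qquad\text{for all }j\in[D].
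\]
Then independent random codes $\cC_j\subseteq\F_q^{n_j}$ of dimensions $k_j$ are two-sided $\nu$-product expanding with probability at least $1-6\sum_jq^{-\rho n_j/2}$.
\end{theorem}

For example, almost all quadruples of binary codes of rate $1/2$ and lengths $(n,n,n^2,n^4)$ are two-sided product expanding with an absolute constant. To our knowledge, no such statement was known for three or more random codes over a fixed field, for any choice of growing lengths. Theorem~\ref{thm:main} comes from a statement in which only the last code is random.

\begin{theorem}[Appending a random code]\label{thm:append}
For all $d\ge1$, $\nu_0>0$, $0<\rho<1$ and $A\ge1$ there is $\nu>0$ with the following property. Let $(\cC_1,\dots,\cC_d)$ be any $\nu_0$-product expanding collection over $\F_q$ whose lengths have product at most $An$. If $\cC\subseteq\F_q^n$ is a random code of dimension $k\le(1-\rho)n$, then $(\cC_1,\dots,\cC_d,\cC)$ is $\nu$-product expanding with probability at least $1-3q^{-\rho n/2}$.
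\end{theorem}

For $d=1$, this says that \emph{every} code of constant relative distance is product expanding with almost every code of the same length and rate at most $1-\rho$. Distance of both codes alone is known not to suffice \cite{Val05,KP22}.

For equal lengths we prove the following. The terms in its first part are defined in Section~\ref{sec:prelim}. They express the rank condition for one set $M$ that was mentioned above.

\begin{theorem}[Equal lengths]\label{thm:equal}
For all $D\ge1$ and $0<\rho<1/2$ there are $\eps,\nu>0$ and $n_0$ with the following property. Let $q$ be any prime power, let $n\ge n_0$, and let $\cC_1,\dots,\cC_D\subseteq\F_q^n$ be independent random codes with dimensions in $[\rho n,(1-\rho)n]$.
\begin{enumerate}
\item Each fixed $\eps$-closed set $M\subseteq[n]^D$ is inner-generated with probability at least $1-q^{-\rho n/4}$.
\item If $\log_2q\ge(8/\rho)\,n^{D-1}$, then the codes are two-sided $\nu$-product expanding with probability at least $1-2^{1-n^D}$.
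\end{enumerate}
\end{theorem}

The second part saves a factor of order $n$ in the exponent of both field sizes in Theorem~\ref{thm:prior}. It holds in every characteristic and uses no LTCs. So it gives, by a different method, the conclusion sought in the first open question of \cite{CRS26}.

Our last result shows that some condition on the lengths is necessary in Theorem~\ref{thm:append}.

\begin{theorem}[A limit to appending]\label{thm:limit}
For every $\nu\in(0,1)$ there is $K$ such that, for all large $n$, some binary code $\cB$ of length $n^{O(K^2)}$ and relative distance at least $1/32$ has the following property. For every code $\cC\subsetneq\F_2^n$ whose dual has no nonzero word of weight at most $K$, the pair $(\cB,\cC)$ is not $\nu$-product expanding.
\end{theorem}

\paragraph{What remains open}
We do \emph{not} prove that $D\ge3$ random codes of equal length over a fixed field are product expanding, and Theorem~\ref{thm:limit} does not disprove it. We also make no claim about new quantum codes.

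\paragraph{Related work}
Several structured families are known to expand. Certain Reed--Solomon codes of distinct lengths are two-sided product expanding over fields that grow with the length \cite{GJ26,CHLT26}. Over fixed fields, one-sided expansion holds for good LTCs \cite{KP25} and for certain triples of algebraic-geometry codes \cite{DH26}. For $D=2$, an expander LDPC code works with any partner of constant relative distance \cite{DSW06}. These results all use structure that a random code lacks.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proofs and credits the ideas they borrow. Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:syndromes} restates the problem in terms of syndromes. Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:append} from a counting bound, which Section~\ref{sec:entropy} proves. Sections~\ref{sec:equal} and~\ref{sec:limit} prove Theorems~\ref{thm:equal} and~\ref{thm:limit}, and Section~\ref{sec:open} lists open questions.

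\section{Proof Overview}\label{sec:overview}

We add one code at a time. Let $\cB$ be the check-product of the codes chosen so far, on a grid $X$, and let $\cC\subseteq\F_q^n$ be the new random code.

\subsection{Counting syndromes instead of supports}

Following \cite{KP25}, it is enough to understand words of $\cB\boxplus\cC$ supported on sets that are either full or sparse on each line. Suppose for simplicity that $c$ is such a word and that every line in the new direction has density at most $\alpha$. Cut $c$ into $n$ slices, and let $t_1,\dots,t_n$ be their syndromes modulo $\cB$. We must show that they vanish.

If the $t_z$ span a space $T$ of dimension $r\ge1$, then they determine an $r$-dimensional subspace of $\F_q^n$ that has to lie in $\cC$. This has probability at most $q^{-\rho rn}$. So it suffices to show that only $q^{\delta rn}$ tuples $(t_z)$ of rank $r$ can arise, for a small $\delta$. Comparing entropy with rank in this way is standard for local properties of random codes \cite{MRRSW20}, although here $r$ is unbounded.

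The space $T$ is spanned by the syndromes of $r$ sparse words on $X$. As $|X|\le An$, there are few choices for it, and this is the only use of the length condition. The main difficulty is to count the tuples inside a given $T$. We can afford only $\delta r\log q$ bits per slice, which may be far too few to name the support of the slice.

\subsection{Bounding entropy by resampling}

Call a random syndrome \emph{$\alpha$-spread} if it comes from a random error that touches each coordinate with probability at most $\alpha$. We show that an $\alpha$-spread syndrome $\xi$ with values in $T$ has entropy $O(\sqrt\alpha)\log|T|$.

To see why, add to $\xi$ a noise term $\eta$ which is the sum of $K$ independent copies of $\xi$. The result lies in $T$ and is symmetric in its $K+1$ summands, so it reveals at most $\log|T|/(K+1)$ bits about $\xi$. Make three such observations $\xi+\eta_l$, and draw a second explanation $\tilde\xi+\tilde\eta_l$ of them from the posterior distribution. The difference $\xi-\tilde\xi$ keeps all but $3\log|T|/(K+1)$ bits of the entropy of $\xi$. It also has three sparse representations $\tilde\eta_l-\eta_l$. Product expansion of the earlier codes lets us intersect their supports, after enlarging them slightly. The three noises are independent, so the intersection is $O(K^2\alpha^2)$-spread.

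With $K$ a small multiple of $\alpha^{-1/2}$, this halves $\alpha$ at a cost of $O(\sqrt\alpha)\log|T|$ bits. We repeat until the error disappears, and the costs form a geometric series.

The inequality was suggested by Gilmer's observation that combining independent sparse random sets increases entropy \cite{Gil22}. Comparing a planted set with a posterior sample is the idea behind the proof of the spread lemma in \cite{MNSZ22}.

\subsection{Equal lengths}

For Theorem~\ref{thm:equal} we adopt the strategy of \cite{CRS26} of using a different witness for each set $M$. Our witness is a sequence of layers of random parity checks, in the spirit of the erasure codes of \cite{LMSS01}. Each layer halves $\alpha$, again by intersecting supports. To pass from the witness to a random code, we read each column of a random $m\times n$ parity-check matrix as one element of $\F_{q^m}$. We then apply the Schwartz--Zippel lemma to a Moore matrix over this large field, as is done for random Gabidulin codes in \cite{GXYZ24}.

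\section{Preliminaries}\label{sec:prelim}

Let $X=[n_1]\times\dots\times[n_d]$. We allow $d=0$, in which case $X$ is a point and the check-product of the empty collection is $\{0\}$. For $M\subseteq X$, we write $\F_q^M$ for the words on $X$ supported in $M$. Closed sets, inner-generated sets and their relation to product expansion come from \cite{KP25}. We include proofs because we need unequal lengths and all characteristics.

\subsection{Lines, planes, and closed sets}

For $x\in X$ and $I\subseteq[d]$, the \emph{plane} $P_I(x)$ consists of the points that agree with $x$ outside $I$. A \emph{line} is a plane with $|I|=1$.

\begin{definition}
A set $M\subseteq X$ is \emph{$\eps$-closed} if $|M\cap\ell|\le\eps|\ell|$ for each line $\ell\not\subseteq M$.
\end{definition}

The next fact is immediate from the definition.

\begin{fact}\label{fact:closed}
Intersections and slices of $\eps$-closed sets are $\eps$-closed. The union of an $\eps$-closed set and an $\eps'$-closed set is $(\eps+\eps')$-closed. If $\eps+\eps'<1$, then each line contained in this union is contained in one of the two sets.
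\end{fact}

\begin{lemma}\label{lem:density}
If $M\subsetneq X$ is $\eps$-closed, then $|M|\le d\eps|X|$.
\end{lemma}
\begin{proof}
For $d=0$ the set is empty. Otherwise, some line in direction $d$ is not contained in $M$, so at most $\eps n_d$ of the slices across that direction are full. By induction, the other slices have density at most $(d-1)\eps$.
\end{proof}

\subsection{Spread sets and closures}

\begin{definition}
A random set $M\subseteq X$ is \emph{$\alpha$-spread} if $\Pr[x\in M]\le\alpha$ for each $x\in X$.
\end{definition}

Note that this only constrains single points. Put $\theta=\eps/2^d$, and call a plane $P_I(x)$ \emph{dense} for $M$ if $M$ contains at least a $\theta^{|I|}$ fraction of it. Let $\cl_\eps(M)$ be the union of the dense planes, and let
\[
\Gamma(\eps,d)=(1+2^d/\eps)^d .
\]

\begin{lemma}\label{lem:closure}
The set $\cl_\eps(M)$ contains $M$, is $\eps$-closed, and has size at most $\Gamma(\eps,d)|M|$. If $M$ is $\alpha$-spread, then $\cl_\eps(M)$ is $\Gamma(\eps,d)\alpha$-spread.
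\end{lemma}
\begin{proof}
Each point of $M$ is a dense plane. Let $\ell\not\subseteq\cl_\eps(M)$ be a line in direction $i$, so that no plane containing $\ell$ is dense. For $I\not\ni i$, the planes $P_I(x)$ with $x\in\ell$ partition a plane that contains $\ell$, in which $M$ has density less than $\theta^{|I|+1}$. Hence fewer than $\theta|\ell|$ of them are dense. Summing over $I$ gives $|\cl_\eps(M)\cap\ell|\le\eps|\ell|$.

For the two bounds, note that
\[
\mathbf 1[x\in\cl_\eps(M)]\le\sum_{I\subseteq[d]}\theta^{-|I|}\,\frac{|M\cap P_I(x)|}{|P_I(x)|},
\qquad\text{where}\qquad\sum_{I\subseteq[d]}\theta^{-|I|}=\Gamma(\eps,d).
\]
Summing over $x$ gives the first bound, and taking expectations gives the second.
\end{proof}

\subsection{Inner-generated sets}

Fix codes $\cC_i\subseteq\F_q^{n_i}$ and let $\cB=\cC_1\boxplus\dots\boxplus\cC_d$. A \emph{line-codeword} is a word of some $\cC_i$ placed on a line in direction $i$ and extended by zeros.

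\begin{definition}
A set $M$ is \emph{inner-generated} if $\cB\cap\F_q^M$ is spanned by the line-codewords on lines contained in $M$. The collection is \emph{$\eps$-generating} if all $\eps$-closed sets are inner-generated.
\end{definition}

\begin{lemma}[cf.\ \cite{KP25}]\label{lem:equiv}
Let $d\ge1$. An $\eps$-generating collection is $1/(d\,\Gamma(\eps,d))$-product expanding. A $\nu$-product expanding collection is $\eps$-generating for every $\eps<\nu$.
\end{lemma}
\begin{proof}
For the first claim, decompose $c\in\cB$ along lines contained in $M=\cl_\eps(\supp c)$. Parallel lines are disjoint, so $\|a_i\|_i\le|M|/|X|\le\Gamma(\eps,d)\|c\|$ for each $i$.

For the second, let $M$ be $\eps$-closed and let $c\in\cB\cap\F_q^M$. Write $c$ as a sum of line-codewords so as to minimize the total length $w$ of the lines used that are not contained in $M$. Let $c'$ be the part of the sum on those lines. It is supported in $M$, because $c$ and $c-c'$ are. Hence it has at most $\eps w$ nonzero entries. By product expansion, $c'$ can be rewritten using lines of total length at most $\eps w/\nu$. Minimality forces $w=0$.
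\end{proof}

\subsection{Miscellanea}

For an $\F_q$-vector space $V$ and a code $\cC\subseteq\F_q^n$, we identify
\[
V\otimes\cC=\Big\{t\in V^n:\ \sum_zu_zt_z=0\text{ for all }u\in\cC^\perp\Big\}.
\]
The \emph{rank} of $t\in V^n$ is the dimension of the span of its entries.

\begin{fact}\label{fact:prob}
If $t\in V^n$ has rank $r$ and $\cC$ is a random code of dimension $k$, then $\Pr[t\in V\otimes\cC]\le q^{-r(n-k)}$.
\end{fact}
\begin{proof}
The event says that $\cC$ contains the $r$-dimensional space $\{(\varphi(t_z))_z:\varphi\in V^*\}$. Its probability is zero if $r>k$, and is $\prod_{i=0}^{r-1}(q^k-q^i)/(q^n-q^i)$ otherwise.
\end{proof}

Logarithms are in base $2$. We write $\Ent$ for entropy, $\Inf$ for mutual information, and $h$ for the binary entropy function. For $\beta\le1/2$, at most $q^{(h(\beta)+\beta)N}$ words of $\F_q^N$ have weight at most $\beta N$. We use two standard consequences of the subadditivity of entropy:
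\begin{align}
\textstyle\sum_j\Inf(\xi_j;O)&\le\Ent(O)&&\text{if the $\xi_j$ are independent,}\label{eq:indep}\\
\Inf(\xi;O_1,O_2,O_3)&\le\textstyle\sum_l\Inf(\xi;O_l)&&\text{if the $O_l$ are independent given $\xi$.}\label{eq:condindep}
\end{align}

\section{Syndromes and Slices}\label{sec:syndromes}

Keep $X$ and $\cB$ as above. Given $S\subseteq X$, the space of \emph{syndromes} is
\[
V=\F_q^X/(\cB+\F_q^S),
\]
and $V_M$ denotes the image of $\F_q^M$ in $V$. Thus $V_M=V_{M\cup S}=V_{M\setminus S}$ and $V_M+V_{M'}=V_{M\cup M'}$. The set $S$ will record the lines in the new direction that we are allowed to use.

\subsection{Intersecting supports}

The following lemma is our substitute for unique decoding. A substitute is needed because $\cB$ contains line-codewords, which have low weight.

\begin{lemma}\label{lem:intersect}
Let $\eps<1$, and let $M,M'\supseteq S$ be $(\eps/2)$-closed. If the $\eps$-closed set $M\cup M'$ is inner-generated, then $V_M\cap V_{M'}=V_{M\cap M'}$.
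\end{lemma}
\begin{proof}
One inclusion is clear. For the other, let $a\in\F_q^M$ and $a'\in\F_q^{M'}$ have the same syndrome. After changing $a$ on $S$, we may assume that $a-a'\in\cB$. Then $a-a'$ is a sum of line-codewords on lines inside $M\cup M'$, and each such line lies in $M$ or in $M'$ by Fact~\ref{fact:closed}. So $a-a'=b+b'$ with $b\in\cB\cap\F_q^M$ and $b'\in\cB\cap\F_q^{M'}$. The word $a-b=a'+b'$ has the same syndrome as $a$ and is supported in $M\cap M'$.
\end{proof}

\subsection{Slicing along the new direction}

For $M\subseteq X\times[n]$, let $M_z=\{x:(x,z)\in M\}$ and take $S=\bigcap_zM_z$. If $M$ is $\alpha$-closed, then $S$ and all the $M_z$ are $\alpha$-closed, and
\begin{equation}\label{eq:load}
\text{each $x\in X$ lies in at most $\alpha n$ of the sets $M_z\setminus S$.}
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\cC\subseteq\F_q^n$. Suppose that each $M_z$ is inner-generated for $\cB$, and that $t=0$ is the only element of $V\otimes\cC$ with $t_z\in V_{M_z}$ for all $z$. Then $M$ is inner-generated for $\cB\boxplus\cC$.
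\end{lemma}
\begin{proof}
Let $c\in\cB\boxplus\cC=\cB\otimes\F_q^n+\F_q^X\otimes\cC$ be supported in $M$. Its slices modulo $\cB$ form an element $\bar c$ of $(\F_q^X/\cB)\otimes\cC$. By hypothesis, the image of $\bar c$ in $V\otimes\cC$ is zero. So $\bar c\in W\otimes\cC$, where $W$ is the image of $\F_q^S$ in $\F_q^X/\cB$. Lift $\bar c$ to $a\in\F_q^S\otimes\cC$. This is a sum of line-codewords on the lines $\{x\}\times[n]$ with $x\in S$, which lie in $M$. The $z$-th slice of $c-a$ belongs to $\cB\cap\F_q^{M_z}$, so it is generated by lines inside $M_z$.
\end{proof}

\section{Two-Sided Product Expansion Over Every Finite Field}\label{sec:main}

Call $t\in V^n$ an \emph{$\alpha$-spread tuple} if there are sets $M_z\subseteq X$ with $t_z\in V_{M_z}$ such that each $x\in X$ lies in at most $\alpha n$ of them. In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:append} from the following bound, which is proved in Section~\ref{sec:entropy}. The bound does not depend on the size of $X$.

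\begin{proposition}\label{prop:count}
Let $\eps<1$, let $(\cC_1,\dots,\cC_d)$ be $\eps$-generating, let $S$ be $(\eps/6)$-closed, and put $\Gamma=\Gamma(\eps/6,d)$. For every subspace $T\subseteq V$ and every $\alpha>0$, the number of $\alpha$-spread tuples in $T^n$ is at most $|T|^{41\Gamma\sqrt\alpha\,n}$.
\end{proposition}

\begin{theorem}\label{thm:step}
Let $d\ge0$, $\eps,\rho\in(0,1)$ and $A\ge1$. Choose $\alpha>0$ so small that, with $\beta=(d+1)\alpha$,
\[
\alpha\le\eps/6,\qquad\beta\le1/2,\qquad A\,(h(\beta)+\beta)\le\rho/6,\qquad41\,\Gamma(\eps/6,d)\sqrt\alpha\le\rho/6 .
\]
Let $(\cC_1,\dots,\cC_d)$ be an $\eps$-generating collection over $\F_q$ on a grid with $|X|\le An$. If $\cC\subseteq\F_q^n$ is a random code of dimension $k\le(1-\rho)n$, then $(\cC_1,\dots,\cC_d,\cC)$ is $\alpha$-generating with probability at least $1-3q^{-\rho n/2}$.
\end{theorem}
\begin{proof}
We may assume that $q^{-\rho n/2}\le1/3$. Call a word on $X$ \emph{light} if its weight is at most $\beta|X|$. There are at most $q^{\rho n/6}$ light words.

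\paragraph{Step 1: the candidates.}
A \emph{candidate} is a pair $(S,t)$ such that $S\subsetneq X$ is $\alpha$-closed, $t$ is a nonzero $\alpha$-spread tuple of syndromes for this $S$, and the span $T$ of the entries of $t$ is spanned by syndromes of light words. This notion does not involve $\cC$.

We count the candidates of rank $r$. By Lemma~\ref{lem:density} the indicator of $S$ is light, so there are at most $q^{\rho n/6}$ choices of $S$. Choosing a basis of light syndromes, there are at most $q^{\rho rn/6}$ choices of $T$. By Proposition~\ref{prop:count}, there are then at most $q^{\rho rn/6}$ choices of $t$. The total is at most $q^{\rho rn/2}$.

\paragraph{Step 2: the union bound.}
By Fact~\ref{fact:prob}, the probability that some candidate has $t\in V\otimes\cC$ is at most $\sum_{r\ge1}q^{-\rho rn/2}\le2q^{-\rho n/2}$. The probability that $\cC$ has a nonzero word of weight at most $\alpha n$ is at most $q^{\rho n/6-\rho n}\le q^{-\rho n/2}$. Fix a code $\cC$ for which neither event occurs.

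\paragraph{Step 3: every obstruction is a candidate.}
The whole grid is always inner-generated, so let $M\subsetneq X\times[n]$ be $\alpha$-closed. Its slices are $\eps$-closed, hence inner-generated, and $S=\bigcap_zM_z$ is a proper $\alpha$-closed subset of $X$. If $M$ is not inner-generated, then Lemma~\ref{lem:slice} gives a nonzero $t\in V\otimes\cC$ with $t_z\in V_{M_z}$. By \eqref{eq:load}, it is an $\alpha$-spread tuple.

Let $Z=\{z:M_z\ne X\}$. Applying \eqref{eq:load} to a point outside $S$ gives $|Z|\ge(1-\alpha)n$. For $z\in Z$, Lemma~\ref{lem:density} shows that $t_z$ is the syndrome of a light word. If $\varphi\in V^*$ vanishes on these $t_z$, then $(\varphi(t_z))_z$ is a word of $\cC$ of weight at most $\alpha n$, so it is zero. Hence the $t_z$ with $z\in Z$ span all the entries of $t$. This makes $(S,t)$ a candidate, which contradicts the choice of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:append}]
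By Lemma~\ref{lem:equiv}, the given collection is $\eps$-generating for $\eps=\min\{\nu_0,1\}/2$. Apply Theorem~\ref{thm:step}, and then Lemma~\ref{lem:equiv} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty collection is $\eps_0$-generating for $\eps_0=1/2$. Let $\eps_j$ be a value of $\alpha$ that Theorem~\ref{thm:step} allows for $(j-1,\eps_{j-1},\rho,A)$. Reveal the codes in order. Except with probability $3\sum_jq^{-\rho n_j/2}$, the first $j$ codes are $\eps_j$-generating for every $j$. In that case Lemma~\ref{lem:equiv} gives product expansion with $\nu=1/(D\,\Gamma(\eps_D,D))$. The duals are also independent random codes of rate at most $1-\rho$, so the same bound applies to them.
\end{proof}

\section{Bounding the Entropy of Spread Syndromes}\label{sec:entropy}

\paragraph{Setup}
We keep the assumptions and the constant $\Gamma$ of Proposition~\ref{prop:count}, and fix a subspace $T\subseteq V$. A random syndrome $\xi$ is \emph{$\alpha$-spread} if it can be coupled with an $\alpha$-spread random set $M$ so that $\xi\in V_M$ always holds.

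\begin{theorem}\label{thm:entropy}
Every $\alpha$-spread random syndrome $\xi$ with values in $T$ satisfies $\Ent(\xi)\le41\,\Gamma\sqrt\alpha\,\log|T|$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\cT$ be the set of $\alpha$-spread tuples in $T^n$, and fix sets $M_z(t)$ as in the definition for each $t\in\cT$. Choose $t\in\cT$ and $\zeta\in[n]$ uniformly and independently. Then $M_\zeta(t)$ is an $\alpha$-spread set, so $\xi=t_\zeta$ is an $\alpha$-spread syndrome. Theorem~\ref{thm:entropy} now bounds
\[
\log|\cT|=\Ent(t)\le\sum_{z=1}^n\Ent(t_z)=n\,\Ent(\xi\mid\zeta)\le n\,\Ent(\xi).\qedhere
\]
\end{proof}

\subsection{The resampling step}

\begin{lemma}\label{lem:resample}
If $\xi$ is $\alpha$-spread with values in $T$, then there is an $(\alpha/2)$-spread $\xi'$ with values in $T$ such that
\[
\Ent(\xi)\le\Ent(\xi')+12\,\Gamma\sqrt\alpha\,\log|T| .
\]
\end{lemma}
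\begin{proof}
Let $M$ be the set coupled with $\xi$, and let $K=\lfloor1/(4\Gamma\sqrt\alpha)\rfloor$, which may be zero. From independent copies $(\xi_j,M_j)$ of $(\xi,M)$, form
\[
\eta=\xi_1+\dots+\xi_K\qquad\text{and}\qquad R=\cl_{\eps/6}(M_1\cup\dots\cup M_K).
\]
Then $\eta\in T\cap V_R$. By Lemma~\ref{lem:closure}, the set $R$ is $(\eps/6)$-closed and $\Gamma K\alpha$-spread.

Take three copies $(\eta_l,R_l)$ of $(\eta,R)$, independent of each other and of $\xi$. Let $O=(O_1,O_2,O_3)$, where $O_l=\xi+\eta_l$. Conditionally on $O$, draw an independent copy $(\tilde\xi,(\tilde\eta_l,\tilde R_l)_l)$ of $(\xi,(\eta_l,R_l)_l)$. The two tuples have the same unconditional distribution, and $\tilde\xi+\tilde\eta_l=O_l$ for each $l$. Define $\xi'=\xi-\tilde\xi\in T$.

\paragraph{The difference keeps its entropy.}
Each $O_l$ lies in $T$ and is a sum of $K+1$ independent copies of $\xi$. By symmetry and \eqref{eq:indep}, we have $\Inf(\xi;O_l)\le\log|T|/(K+1)\le4\Gamma\sqrt\alpha\log|T|$. Since $\xi$ and $\tilde\xi$ are independent given $O$, inequality \eqref{eq:condindep} gives
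\[
\Ent(\xi')\ge\Ent(\xi'\mid O,\tilde\xi)=\Ent(\xi\mid O)\ge\Ent(\xi)-12\,\Gamma\sqrt\alpha\,\log|T| .
\]

\paragraph{The difference is sparser.}
For each $l$ we have $\xi'=\tilde\eta_l-\eta_l\in V_{Q_l}$, where $Q_l=S\cup R_l\cup\tilde R_l$. The sets $Q_l$ and their intersections are $(\eps/2)$-closed and contain $S$. Two applications of Lemma~\ref{lem:intersect} give
\[
\xi'\in V_{Q_1\cap Q_2\cap Q_3}=V_{M'},\qquad\text{where}\qquad M'=\bigcap_{l=1}^3(R_l\cup\tilde R_l).
\]
A point of $M'$ lies in at least two of $R_1,R_2,R_3$, or in at least two of $\tilde R_1,\tilde R_2,\tilde R_3$. Within each of these triples the sets are independent. Therefore, for every $x\in X$,
\[
\Pr[x\in M']\le6(\Gamma K\alpha)^2\le6\alpha/16\le\alpha/2.\qedhere
\]
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Applying Lemma~\ref{lem:resample} $j$ times gives a $2^{-j}\alpha$-spread syndrome $\xi^{(j)}$ with values in $T$ and
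\[
\Ent(\xi)\le\Ent(\xi^{(j)})+\frac{12}{1-2^{-1/2}}\,\Gamma\sqrt\alpha\,\log|T|\le\Ent(\xi^{(j)})+41\,\Gamma\sqrt\alpha\,\log|T| .
\]
As $V_\varnothing=0$, we have $\Pr[\xi^{(j)}\ne0]\le2^{-j}\alpha|X|$. The space $T$ is finite, so $\Ent(\xi^{(j)})\to0$ as $j\to\infty$.
\end{proof}

\section{Codes of Equal Length}\label{sec:equal}

Theorem~\ref{thm:equal} has two ingredients. The first is a witness for a fixed set. For a matrix $P$ with $n$ columns and $t\in V^n$, write $Pt=(\sum_zP_{az}t_z)_a$. The notation $M_z$, $S$ and $V$ is that of Section~\ref{sec:syndromes}.

\begin{proposition}\label{prop:witness}
For all $d\ge0$ and $\eps,\rho\in(0,1)$ there are $\alpha>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $X=[n]^d$, and let $M\subseteq X\times[n]$ be $\alpha$-closed. Then there are a family $\cF$ of at most $n^2$ $\eps$-closed subsets of $X$, which includes the slices $M_z$, and a $0/1$ matrix $P$ with at most $\rho n/2$ rows, such that the following holds. For every collection of codes on $X$ for which all sets of $\cF$ are inner-generated, the map $t\mapsto Pt$ is injective on $\bigoplus_zV_{M_z}$.
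\end{proposition}

The second transfers any witness to a random code with slightly more checks.

\begin{lemma}\label{lem:moore}
Let $W_1,\dots,W_n$ be subspaces of a finite-dimensional $\F_q$-space $V$, and let $w=\sum_z\dim W_z$. Suppose that $t\mapsto Pt$ is injective on $\bigoplus_zW_z$ for some $P\in\F_q^{s\times n}$. If $\cC$ is a random code of dimension $n-m$, then $(V\otimes\cC)\cap\bigoplus_zW_z=0$ with probability at least $1-wq^{s-m}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $\eps_0=1/2$, and let $\eps_{d+1}$ be the value of $\alpha$ in Proposition~\ref{prop:witness} for $(d,\eps_d,\rho)$. Let $p_d$ be the largest probability that a fixed $\eps_d$-closed subset of $[n]^d$ is not inner-generated for the first $d$ codes. Thus $p_0=0$.

Fix an $\eps_{d+1}$-closed $M\subseteq[n]^{d+1}$. The family $\cF$ depends only on $M$, so all its sets are inner-generated except with probability $n^2p_d$. Fix the first $d$ codes so that this holds. Lemma~\ref{lem:moore} applies to $W_z=V_{M_z}$ with $w\le n^{d+1}$ and $m-s\ge\rho n/2$. Together with Lemma~\ref{lem:slice}, it gives
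\[
p_{d+1}\le n^2p_d+n^{d+1}q^{-\rho n/2}.
\]
Hence $p_D\le n^{2D}q^{-\rho n/2}\le q^{-\rho n/4}$ for large $n$, which is the first part with $\eps=\eps_D$.

Under the hypothesis of the second part, $p_D\le2^{-2n^D}$. Take a union bound over the at most $2^{n^D}$ sets, for the codes and for their duals, and apply Lemma~\ref{lem:equiv}.
\end{proof}

\subsection{A witness for each closed set}

\begin{proof}[Proof of Proposition~\ref{prop:witness}]
Put $J=4d+1$, $\kappa=1/(8d+4)$ and $c=2^{d+3}/\eps$. Choose $\alpha\le\eps/4$ so small that
\[
22\,c^{2d}\alpha^{1/4}\le1\qquad\text{and}\qquad\frac{4J\alpha^\kappa}{1-2^{-\kappa}}\le\frac\rho2 .
\]
The \emph{load} of a list of sets is the largest number of them that share a point. We build $P$ and $\cF$ in rounds indexed by $\beta=\alpha,\alpha/2,\alpha/4,\dots$. At the start of round $\beta$ we have sets $(L_z)_{z\in[n]}$ of load at most $\beta n$ with the following invariant:
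\begin{quote}
if the sets of $\cF$ are inner-generated, then every $t\in\bigoplus_zV_{M_z}$ with $Pt=0$ has $t_z\in V_{L_z}$ for all $z$.
\end{quote}
By \eqref{eq:load}, we can start with $L_z=M_z\setminus S$, no rows in $P$, and $\cF=\{M_z\}_z$. We stop once $\beta n<1$. At that point all the $L_z$ are empty, and the invariant is the required injectivity.

\paragraph{One round.}
Let $K=\lfloor\beta^{-\kappa}\rfloor$, so that $1\le K\le n$. Let $\hat L_z=\cl_{\eps/(4K)}(L_z)$. Applying Lemma~\ref{lem:closure} with $z$ uniform shows that these sets have load at most $\Gamma\beta n$, where $\Gamma=\Gamma(\eps/(4K),d)\le(cK)^d$. Our parameters give
\begin{equation}\label{eq:small}
22\,\Gamma^2K\beta\le22\,c^{2d}\beta^{3/4}\le\beta^{1/2}.
\end{equation}
Choose $J$ partitions of $[n]$, each into at most $\lceil n/K\rceil$ blocks of size at most $K$, and add the indicator of each block to $P$ as a row. Let $R_{z,j}$ be the union of the $\hat L_y$ over the $y\ne z$ that share a block with $z$ in the $j$-th partition. This set is $(\eps/4)$-closed, and $Pt=0$ gives $t_z\in V_{R_{z,j}}$. The sets for the next round are
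\[
L'_z=\hat L_z\cap R_{z,1}\cap\dots\cap R_{z,J}.
\]
The sets $S\cup\hat L_z$ and $S\cup R_{z,j}$ are $(\eps/2)$-closed, as are their intersections. So $J$ applications of Lemma~\ref{lem:intersect} give $t_z\in V_{L'_z}$. Each application needs one $\eps$-closed set to be inner-generated. That set does not depend on the codes or on $t$, and we add it to $\cF$.

\paragraph{Choosing the partitions.}
Sample each partition independently, by a uniformly random injection of $[n]$ into $\lceil n/K\rceil$ blocks of $K$ slots each. Fix $x\in X$, and let $Z=\{z:x\in\hat L_z\}$. Then $|Z|\le\Gamma\beta n\le n/2$. Place the elements of $Z$ one at a time, and say that an element \emph{collides} if its block already holds an element of $Z$. Given the past, this has probability at most $|Z|K/(n-|Z|)\le2\Gamma K\beta$.

Suppose that $x$ lies in more than $\beta n/2$ of the sets $L'_z$. Each of these $z$ lies in $Z$ and, in every partition, shares its block with another element of $Z$. So every partition has at least $g=\lfloor\beta n/4\rfloor+1$ collisions. By \eqref{eq:small}, for one partition this has probability at most
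\[
\binom{|Z|}g(2\Gamma K\beta)^g\le(4e\Gamma\cdot2\Gamma K\beta)^g\le\beta^{g/2}\le n^{-1/4}.
\]
The last inequality is clear if $\beta\le n^{-1/2}$. Otherwise $g\ge\sqrt n/4$ and $\beta\le1/4$, so it holds for large $n$. Since $n^d\cdot n^{-J/4}<1$, some choice of the partitions makes the load of $(L'_z)$ at most $\beta n/2$.

\paragraph{The totals.}
There are at most $1+\log n$ rounds, so $|\cF|\le n+Jn(1+\log n)\le n^2$ for large $n$. Round $\beta$ adds at most $2Jn/K\le4J\beta^\kappa n$ rows. These sum to at most $\rho n/2$ by the choice of $\alpha$.
\end{proof}

\subsection{From a witness to a random code}

\begin{proof}[Proof of Lemma~\ref{lem:moore}]
We may assume that $w,s\ge1$. Let $\overline\F$ be an algebraic closure of $\F_q$. For $y\in\overline\F^{\,n}$, consider the $\overline\F$-linear map
\[
\Phi_y:\bigoplus_z(W_z\otimes\overline\F)\to(V\otimes\overline\F)^s,\qquad t\mapsto\Big(\sum_zy_z^{q^i}\,t_z\Big)_{0\le i<s}.
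\]
Take $\gamma_1,\dots,\gamma_s\in\overline\F$ that are linearly independent over $\F_q$, and set $y_z=\sum_a\gamma_aP_{az}$. Then the matrix $(y_z^{q^i})_{i,z}$ is the invertible Moore matrix $(\gamma_a^{q^i})_{i,a}$ times $P$. Injectivity survives extension of scalars, so this $\Phi_y$ is injective. Hence some $w\times w$ minor of $\Phi_y$ is a nonzero polynomial in $y$. Its degree is at most $wq^s$.

Now let $H\in\F_q^{m\times n}$ be uniform, and identify its columns with independent uniform elements $y_z\in\F_{q^m}$. By the Schwartz--Zippel lemma, $\Phi_y$ is injective except with probability $wq^{s-m}$. If $t\in\bigoplus_zW_z$ has $Ht=0$, then $\sum_zy_zt_z=0$ in $V\otimes\F_{q^m}$. Applying powers of the Frobenius map to the second factor gives $\Phi_y(t)=0$. So $H$ is injective on $\bigoplus_zW_z$ whenever $\Phi_y$ is injective.

Finally, we can sample $\cC$ as a uniform $(n-m)$-dimensional subspace of $\ker H$. Then every $t\in V\otimes\cC$ satisfies $Ht=0$.
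\end{proof}

\section{A Long Code That Fails With Almost Every Partner}\label{sec:limit}

We now prove Theorem~\ref{thm:limit}. The construction borrows two devices from hardness of approximation: indicator encodings of local views \cite{ABSS97}, and the linearization of quadratic equations by rank-one matrices \cite{AK14}. We work over $\F_2$. Fix an integer $K>64/\nu$, and let $\tau=5K$.

\paragraph{Setup}
Call a pair $(G,z)$ \emph{valid} if $z\in[n]$ and any $K$ columns of $G\in\F_2^{n\times n}$ are linearly independent. Let $g_z$ be the $z$-th column of $G$, let $\phi(G)$ list all monomials of degree less than $K$ in the entries of $G$, and let $\sigma(G,z)=g_z\otimes\phi(G)$. The vectors $\phi(G)$ of up to $K$ distinct matrices are linearly independent. Hence
\begin{equation}\label{eq:sidon}
\text{the sum of $\sigma$ over a nonempty set of at most $K$ valid pairs is nonzero.}
\end{equation}
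A circuit of size $n^{O(K)}$ can read $G$ and the unit vector $e_z$, check that they encode a valid pair, and compute $\sigma$. Let $w(G,z)\in\F_2^s$ list the values on all its wires, including the inputs, and let $\Omega$ be the set of these vectors for valid pairs. Then $\Omega$ is the solution set of a system of equations of degree at most two, and $\sigma$ is a coordinate projection of $w$.

Let $\mu(w)=(1,w)(1,w)^{\mathsf T}$. Given $Y\subseteq\Omega$ and linear forms $\ell=(\ell_1,\dots,\ell_i)$ on $\F_2^s$, each $a\in\F_2^i$ defines a \emph{bucket} $\{w\in Y:\ell(w)=a\}$. The \emph{value} of the bucket is the sum of $\mu(w)$ over it. Call $Y$ \emph{balanced} if $\sigma$ sums to zero over $Y$, and \emph{visible} if some $\tau$ forms give a bucket of nonzero value.

\begin{lemma}\label{lem:buckets}
If $Y$ is balanced and visible, then $\tau$ independent uniform linear forms give more than $K$ buckets of nonzero value with probability at least $1/8$.
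\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Define a random function $f:\Omega\to\F_2$ by $f(w)=\lambda_{\ell(w)}(\mu(w))$. Here $\ell$ consists of $\tau$ uniform forms, and each $\lambda_a$ is, independently, a uniform linear functional with probability $1/K$ and zero otherwise. Write $f(Y)=\sum_{w\in Y}f(w)$.

For each $w$ we have $\Pr[f(w)=1]=1/(2K)$. If $Y$ is not visible, then $f(Y)=0$. If $Y$ is balanced and visible, then Lemma~\ref{lem:buckets} gives
\[
\Pr[f(Y)=1]\ge\tfrac18\cdot(1-e^{-1})\cdot\tfrac12>\tfrac1{26}.
\]
Each $f$ is a polynomial of degree at most $\tau+2$. So $f(Y)$ depends on $Y$ only through the sums over $Y$ of at most $(s+1)^{\tau+2}$ monomials. Take $N=O(K^2(s+1)^{\tau+2})=n^{O(K^2)}$ independent samples $F=(f_1,\dots,f_N)$. By Hoeffding's inequality and a union bound, we can fix them so that each $F(w)$ has weight at most $N/K$, and $F(Y)$ has weight at least $N/32$ for each balanced visible $Y$. Then $\cB=\{F(Y):Y\text{ balanced}\}$ is a linear code of relative distance at least $1/32$.

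Given $\cC$ as in the theorem, choose $G$ with row space $\cC$. Every pair $(G,z)$ is valid. Let $c$ be the $N\times n$ array with columns $F(w(G,z))$. For $u\in\cC^\perp$ the set $Y_u=\{w(G,z):u_z=1\}$ is balanced, so $cu=F(Y_u)\in\cB$. This says that $c\in\cB\boxplus\cC$. If $u\ne0$, then $Y_u$ is visible, because the sum of $\mu$ over $Y_u$ contains $\sum_zu_ze_z=u$. Thus $cu\ne0$.

Suppose that $c=a_1+a_2$ witnesses $\nu$-product expansion, where the columns of $a_1$ are in $\cB$ and the rows of $a_2$ are in $\cC$. At most $N/(\nu K)$ rows of $a_2$ are nonzero. So each column of $a_1$ has weight at most $N/K+N/(\nu K)<N/32$, which forces $a_1=0$. Then $cu=a_2u=0$ for all $u\in\cC^\perp$, a contradiction since $\cC^\perp\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:buckets}]
Reveal the forms one at a time. Each new form splits every bucket in two, so the number of nonzero buckets never decreases.

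\paragraph{Obtaining a nonzero bucket.}
Let $j\ge0$ be least such that
\[
\Psi(\ell_1,\dots,\ell_j)=\sum_{w\in Y}\ell_1(w)\cdots\ell_j(w)\,\mu(w)
\]
is not identically zero. Visibility gives $j\le\tau$. By minimality, $\Psi$ is alternating, and all $2^j$ buckets of $\ell_1,\dots,\ell_j$ have value $\Psi(\ell_1,\dots,\ell_j)$.

If $j\ge1$ and $\Psi(v_1,\dots,v_j)\ne0$, then the $v_i$ are independent and $\Psi(v,\cdot)\ne0$ for each nonzero $v$ in their span. So the forms $v$ with $\Psi(v,\cdot)=0$ make up a subspace of codimension at least $j$. By induction, $\Psi$ is nonzero at uniform forms with probability at least $\prod_{i=1}^j(1-2^{-i})>1/4$. Condition on this. If $2^j>K$ we are done. Otherwise $j\le K$, and at least $4K$ forms remain.

\paragraph{Splitting buckets.}
Suppose that the current number of nonzero buckets is between $1$ and $K$. We claim that the next form increases it with probability at least $1/2$. Given the claim, the remaining forms bring the number above $K$ with probability at least $1/2$, which proves the lemma.

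Consider a bucket with value $E\ne0$, and let $r_0$ be the first row of $E$. A new form $\ell$ splits it into two buckets whose values have first rows $r_\ell=(0,\ell)E$ and $r_0+r_\ell$. If some $\ell$ has $r_\ell\notin\{0,r_0\}$, then at least half of all forms do, and the claim follows.

Otherwise, for every nonzero bucket, all rows of $E$ lie in $\{0,r_0\}$. As $E$ is symmetric and nonzero, this means that $E=\mu(w)$ for some $w\in\F_2^s$. An equation of degree at most two is a homogeneous linear condition on $\mu$. So $w$ satisfies every such equation that holds throughout the bucket. In particular $w\in\Omega$, and the forms revealed so far take the same values at $w$ as on the bucket. The nonzero buckets therefore give between $1$ and $K$ distinct points of $\Omega$ whose sum of $\mu$, and hence of $\sigma$, equals that of $Y$. Since $Y$ is balanced, this contradicts \eqref{eq:sidon}.
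\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Are $D\ge3$ random binary codes of equal length product expanding? Proposition~\ref{prop:count} holds for all lengths, so what is missing is a better count of the spaces $T$ in Step~1 of Theorem~\ref{thm:step}. It would be enough to prove Theorem~\ref{thm:append} for grids of size $n^a$, with $\nu$ depending on $a$. Theorem~\ref{thm:limit} shows that such a dependence would be necessary.

\item Each step of our induction raises the expansion constant to a power larger than one. What is the true dependence of $\nu$ on $D$ and $\rho$?

\item The proof of Theorem~\ref{thm:entropy} uses the grid only through Fact~\ref{fact:closed} and Lemmas~\ref{lem:closure} and~\ref{lem:intersect}. Do these have analogues for the local codes of simplicial complexes, whose coboundary expansion is asked about in \cite{CRS26}?
\end{enumerate}

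\begin{thebibliography}{MRRSW20}
\small
\bibitem[ABSS97]{ABSS97} S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. Syst. Sci.}, 1997.
\bibitem[AK14]{AK14} P.~Austrin and S.~Khot. A simple deterministic reduction for the gap minimum distance of code problem. \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem[CHLT26]{CHLT26} Y.~Chen, M.~M.-Y.~Huang, Y.~Liu, and E.-C.~Tang. Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs. arXiv:2609.28028.
\bibitem[CRS26]{CRS26} E.~Chattopadhyay, N.~Ringach, and N.~Spooner. Two-sided product expanding codes via Rademacher matrices (also titled \emph{Product expansion of random codes via analytic techniques}). arXiv:2610.02512.
\bibitem[DELLM22]{DELLM22} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky, and S.~Mozes. Locally testable codes with constant rate, distance, and locality. STOC 2022.
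\bibitem[DH26]{DH26} C.~Ding and M.-H.~Hsieh. Uniform three-fold product expansion of algebraic-geometry codes over a fixed field. arXiv:2611.08172.
\bibitem[DHLV23]{DHLV23} I.~Dinur, M.-H.~Hsieh, T.-C.~Lin, and T.~Vidick. Good quantum LDPC codes with linear time decoders. STOC 2023.
\bibitem[DLV24]{DLV24} I.~Dinur, T.-C.~Lin, and T.~Vidick. Expansion of high-dimensional cubical complexes with application to quantum locally testable codes. FOCS 2024.
\bibitem[DSW06]{DSW06} I.~Dinur, M.~Sudan, and A.~Wigderson. Robust local testability of tensor products of LDPC codes. RANDOM 2006.
\bibitem[Gil22]{Gil22} J.~Gilmer. A constant lower bound for the union-closed sets conjecture. arXiv:2211.09055.
\bibitem[GJ26]{GJ26} W.~Gay and F.~G.~Jeronimo. Asymptotically good quantum locally testable codes. arXiv:2609.20780.
\bibitem[GXYZ24]{GXYZ24} Z.~Guo, C.~Xing, C.~Yuan, and Z.~Zhang. Random Gabidulin codes achieve list decoding capacity in the rank metric. arXiv:2404.13230.
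\bibitem[KP22]{KP22} G.~Kalachev and P.~Panteleev. Two-sided robustly testable codes. arXiv:2206.09973.
\bibitem[KP25]{KP25} G.~Kalachev and P.~Panteleev. Maximally extendable product codes are good coboundary expanders. FOCS 2025. arXiv:2501.01411.
\bibitem[LMSS01]{LMSS01} M.~Luby, M.~Mitzenmacher, M.~A.~Shokrollahi, and D.~Spielman. Efficient erasure correcting codes. \emph{IEEE Trans. Inf. Theory}, 2001.
\bibitem[MNSZ22]{MNSZ22} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. A second moment proof of the spread lemma. arXiv preprint, 2022.
\bibitem[MRRSW20]{MRRSW20} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas, and M.~Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
\bibitem[PK22]{PK22} P.~Panteleev and G.~Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. STOC 2022.
\bibitem[Val05]{Val05} P.~Valiant. The tensor product of two codes is not necessarily robustly testable. RANDOM 2005.
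\end{thebibliography}

\end{document}
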